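# The Cohen–Macaulay representation type of toric singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the normal toric singularities of finite and of bounded Cohen–Macaulay type. In dimension at least three there are exactly three of finite type and three more of bounded type. All others carry indecomposable torus-equivariant maximal Cohen–Macaulay modules of arbitrarily large rank, and all but finitely many carry families of such modules of arbitrarily large dimension. The main tool is a monotonicity theorem: adding rays to a cone cannot simplify its representation type.

## 1. Introduction

Let $K$ be an algebraically closed field of characteristic zero, and let $M,N$ be dual lattices of rank $d$. Let $\sigma\subset N_{\mathbb R}$ be a $d$-dimensional strictly convex rational polyhedral cone, and put $R=K[\sigma^\vee\cap M]$. We identify the rays of $\sigma$ with their primitive generators $l_i$, $i\in I$. We write $R^\wedge$ for the completion at the monomial maximal ideal $\mathfrak m$. All $R$-modules are finitely generated and $M$-graded, and MCM means maximal Cohen–Macaulay.

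We call $\sigma$:

* *finite* if there are finitely many indecomposable MCM modules up to isomorphism and degree shift;
* *bounded* if their ranks are bounded;
* *wild* if there are flat families of pairwise non-isomorphic indecomposable MCM modules over irreducible varieties of arbitrarily large dimension.

Thus "wild" means geometrically wild. The members of such a family have the same Hilbert function, so they are not shifts of one another. By Lemma 2.3 they remain indecomposable and pairwise non-isomorphic over $R^\wedge$.

### Previous results

Regular cones and cones of dimension two are finite [He]. For singular cones with $d\ge3$ the following was known.

* Perling [Pe] proved that a *simplicial* singular cone has an indecomposable MCM module of rank $d-1$.
* Hong and Huh [HH] recently treated the cones over $(\mathbb P^2,\mathcal O(k))$. These are finite for $k\le2$ and wild for $k\ge3$. In the latter case they also construct a representation embedding of $\operatorname{mod}\mathbb C\langle x,y\rangle$.
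* Without equivariance, finite CM type has been classified for quotient singularities and scrolls [AR], for standard graded rings [EH], and for Gorenstein rings [He, Kn, BGS]. The only known non-Gorenstein examples with $d\ge3$ are the two of [AR]; see [LW2]. Both are toric.
* Faenzi and Pons-Llopis [FP] determined the $\mathbb Z$-graded representation type of reduced standard graded CM rings. Their families are not required to be equivariant.

A general toric ring belongs to none of these classes.

### New results

A reflexive $R$-module is a vector space with one filtration for each ray (§2). Suppose $J\subset I$ spans $N_{\mathbb R}$, and let $\sigma_J$ be the cone generated by the rays in $J$. Forgetting the other filtrations gives a functor $\operatorname{res}$ to reflexive modules over $K[\sigma_J^\vee\cap M]$.

**Theorem A.** *Every MCM module for $\sigma_J$ is a direct summand of $\operatorname{res}E$ for some MCM module $E$ for $\sigma$. Consequently, if $\sigma_J$ is not finite, not bounded, or wild, then the same holds for $\sigma$.*

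We write $\frac1r(a_1,\dots,a_d)$ for the cyclic quotient singularity with these weights. Consider the following six toric singularities.

1. The conifold $K[u,v,x,y]/(uv-xy)$.
2. The cone over the smooth cubic scroll in $\mathbb P^4$.
3. $\frac12(1,1,1)$.
4. $\frac12(1,1,0)$, that is, $K[x,y,z,w]/(w^2-xy)$.
5. $K[u,v,x,y]/(uv-xy^2)$.
6. $K[u,v,x,y,z]/(uv-xy)$.

**Theorem B.** *Let $\sigma$ be any singular cone with $d\geq3$.*

* *(a) $\sigma$ is finite $\iff$ $R^\wedge$ has finite CM type $\iff$ $R$ is one of 1–3.*
* *(b) $\sigma$ is bounded $\iff$ the indecomposable MCM $R^\wedge$-modules have bounded rank $\iff$ $R$ is one of 1–6.*

**Theorem C.** *Let $\sigma$ be singular.*

* *(a) If $d\ge5$, then $\sigma$ is wild.*
* *(b) If $d=4$, there are exactly two non-wild cases: ring 6 and $K[u,v,x,y,z]/(uv-xyz)$.*
* *(c) If $d=3$ and $\sigma$ is simplicial, there are exactly five non-wild cases:*
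$$\tfrac12(1,1,1),\quad \tfrac12(1,1,0),\quad \tfrac13(1,1,2),\quad \tfrac14(1,3,2),\quad K[x,y,z,w]/(w^2-xyz).$$
* *(d) If $d=3$ and $\sigma$ is not wild, then any three rays span a regular cone or a cone from (c).*

*In particular, only finitely many toric singularities of dimension at least three are not wild.*

Proposition 2.2 also extends Perling's statement about rank exactly $d-1$ beyond the simplicial case.

Theorem C leaves wildness undecided for finitely many non-simplicial threefolds, and we do not claim representation embeddings. The characteristic assumption is used only to quote results about the exceptional rings. Theorem A and all existence statements hold in every characteristic.

## 2. Preliminaries

### Filtrations

By Klyachko's theorem ([Kl], [Pe, Theorem 1.1]), reflexive $R$-modules are equivalent to finite-dimensional vector spaces $V$ with increasing filtrations $V_i(t)$, $i\in I$, $t\in\mathbb Z$, each running from $0$ to $V$. The module is given by
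$$E_m=\bigcap_i V_i(l_i(m)).$$
Kernels are kernels of linear maps with the induced filtrations. Hence $\operatorname{res}$ commutes with kernels.

The same data define a reflexive $\mathbb Z^I$-graded module $\widetilde E$ over $S=K[x_i:i\in I]$, with $\widetilde E_c=\bigcap_iV_i(c_i)$.

Put $l=(l_i)_{i\in I}:M_{\mathbb R}\to\mathbb R^I$. For $c\in\mathbb Z^I$ let $O(c)$ be the span of the monomials $\chi^m$ with $l(m)\ge c$. The modules $O(l(m))$ are free, and the canonical module is $\omega=O(\mathbf 1)$. The functor $D=\operatorname{Hom}_R(-,\omega)$ is an exact duality on MCM modules. It sends $O(c)$ to $O(\mathbf 1-c)$ and transposes matrices between sums of such modules.

The modules $O(\lceil l(\xi)\rceil)$, $\xi\in M_{\mathbb Q}$, are called *conic* [BG]. They are MCM, being summands of the CM rings $K[\sigma^\vee\cap\frac1kM]$. Fix a rational point $\theta$ in the interior of $\sigma^\vee$. For small $\varepsilon>0$ we have
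$$\lfloor l(\xi)\rfloor+\mathbf 1=\lceil l(\xi+\varepsilon\theta)\rceil,$$
so $O(\lfloor l(\xi)\rfloor+\mathbf 1)$ is also conic.

**Lemma 2.1.** *Suppose that for every $m\in M$ the system of subspaces $(V;V_i(l_i(m)))_{i\in I}$ is a direct sum of one-dimensional systems. Suppose that in each of these the set of indices with nonzero subspace is $\{i:l_i(\eta)\ge0\}$ for some $\eta\in M_{\mathbb Q}$. Then $E$ is MCM.*

*Proof.* Local cohomology $H^*_{\mathfrak m}(E)$ is computed by the complex of localizations of $E$ along the faces of $\sigma$ [BH, §6.2]. In degree $m$, the term for a face $\tau$ is $\bigcap_{l_i\in\tau}V_i(l_i(m))$, and the maps are signed inclusions. So this complex depends only on the system of subspaces, and does so additively. Each one-dimensional summand gives the complex of $R$ in a degree $k\eta\in M$ with $k>0$. That complex has no cohomology below degree $d$. ∎

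Given $\xi\in M_{\mathbb Q}$ and subspaces $W_i\subset V$, let $E(\xi,W)$ be the module with $V_i(t)=0$, $W_i$ or $V$ according as $t<l_i(\xi)$, $t=l_i(\xi)$ or $t>l_i(\xi)$.

**Proposition 2.2.**

* *(a) If some $d\geq 3$ rays have determinant of absolute value at least $2$, there is an indecomposable MCM module of rank $d-1$.*
* *(b) If $d=3$ and $\sigma$ has exactly four rays, which do not generate $N$, then $\sigma$ is unbounded.*

*Proof.* (a) Call this set of rays $B$. Choose $\xi\notin M$ with $l_j(\xi)\in\mathbb Z$ for all $j\in B$. Let the $W_j$, $j\in B$, be lines in general position in $K^{d-1}$, and let the other $W_i$ be zero. The endomorphisms of $E(\xi,W)$ are scalars.

For $m\in M$ put $\eta=m-\xi\ne0$. At most $d-1$ of the $l_j$, $j\in B$, vanish at $\eta$, and the corresponding lines are independent. So the system at $m$ splits into one-dimensional systems. The index set of each is $\{i:l_i(\eta)>0\}$, possibly with one index $j$ added for which $l_j(\eta)=0$.

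The first kind is realized by $\eta-\varepsilon\theta$. The second is realized by $\eta+\varepsilon\theta_j$, where $\theta_j$ is positive on $l_j$ and negative on all other rays. Such a $\theta_j$ exists because $l_j$ is extremal. Lemma 2.1 applies.

(b) Choose $\xi\notin M$ with all $l_i(\xi)\in\mathbb Z$, and any four subspaces $W_i$. At most two rays vanish at $m-\xi$. Two subspaces always split simultaneously, and the signs at two rays can be prescribed by perturbing $m-\xi$. So $E(\xi,W)$ is MCM. The four subspaces of $K^r\oplus K^r$ given by the two summands, the diagonal and the graph of a Jordan block form an indecomposable system. ∎

### Completion

**Lemma 2.3.** *If $E$ is indecomposable, so is $E^\wedge$. If moreover $E^\wedge$ is a summand of $E'^\wedge$, then a shift of $E$ is a summand of $E'$.*

*Proof.* Let $\Lambda$ be the image in $\operatorname{End}_K(E/\mathfrak mE)$ of the endomorphisms of $E$ of all degrees. It is a quotient of $\operatorname{End}(E^\wedge)$ by an ideal contained in the radical.

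The algebra $\Lambda$ is finite-dimensional and $M$-graded, and $\Lambda_0$ is local. Hence each homogeneous element is nilpotent or is a unit of degree zero. The homogeneous non-units span an ideal of codimension one. Being spanned by nilpotent elements, this ideal is nilpotent by Wedderburn's theorem. So $\operatorname{End}(E^\wedge)$ is local.

Homomorphisms between the completions are generated by homogeneous ones. Under the second hypothesis, some composite $E\to E'\to E$ of homogeneous maps is therefore a unit. ∎

### Counting parameters

Fix an algebraically closed field $\mathbb K\supset K$ of infinite transcendence degree. For a module, complex or quiver representation $X$ over $\mathbb K$, let $\mu(X)$ be the least transcendence degree over $K$ of an algebraically closed field over which $X$ is defined. Whenever $\mu$ occurs, our constructions are performed over $\mathbb K$. We use three facts.

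* **(μ1)** Constructions commuting with field extension do not increase $\mu$. Neither does passing to a direct summand. The latter follows from the Krull–Schmidt theorem, since an indecomposable object over an algebraically closed field stays indecomposable under field extension.
* **(μ2)** $\mu(X\oplus X')\le\mu(X)+\mu(X')$.
* **(μ3)** Suppose a $K$-variety $T$ parametrizes objects, and the isomorphism classes are the orbits of an algebraic group $G$. Then some object has $\mu\ge\dim T-\dim G$. Indeed, let $t$ be a generic point of a largest component. If $t=gt_0$ with $t_0$ defined over $k$, then $\dim T\le\operatorname{trdeg}_Kk+\dim G$.

**Lemma 2.4.** *The cone $\sigma$ is wild if and only if $\mu$ is unbounded on indecomposable MCM modules. In particular, $\sigma$ is wild if $\mu(E)/\operatorname{rk}E$ is unbounded on MCM modules. Wild cones are unbounded.*

*Proof.* In a flat family over $T$, being MCM and being geometrically indecomposable are constructible conditions. The isomorphism relation $\mathcal R\subset T\times T$ is also constructible.

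Suppose $\mathcal R$ is the diagonal, and let $t\in T(\mathbb K)$ be generic. If $E_t$ is defined over $k$, every automorphism of $\mathbb K/k$ fixes $t$. So $t\in T(k)$, and $\mu(E_t)\ge\dim T$. This proves one implication. The description by flags gives $\mu(E)\le|I|(\operatorname{rk}E)^2$, so wild cones are unbounded.

Conversely, let $E$ be an indecomposable MCM module with $\mu(E)=s\ge2$. Spread it out to a flat family of indecomposable MCM modules over an irreducible affine variety $T$ of dimension $s$.

Only finitely many $t\in T(\mathbb K)$ satisfy $E_t\cong E$. Otherwise some $f\in K[T]$ takes infinitely many values on this constructible set, and hence takes a value in $K$. The corresponding point lies on a proper $K$-subvariety, contradicting $\mu(E)=s$.

After shrinking $T$ we therefore have $\dim\mathcal R\le s$. Passing through two distinct points imposes two conditions on a hyperplane. So on a general hyperplane section of $T$, the off-diagonal part of $\mathcal R$ has dimension at most $s-2$. Removing the closure of its projection leaves a family of dimension $s-1$ with pairwise non-isomorphic members.

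The criterion involving the rank follows from (μ2). ∎

Call a bipartite quiver *periodic* if a lattice acts freely on it with finitely many orbits of vertices and arrows. Call it *dense* if it has more orbits of arrows than of vertices. For example, this holds if every vertex has valency at least three. Taking a large box, a dense quiver contains a finite connected subquiver with more arrows than vertices. By (μ3):

$$\text{a dense quiver has representations of dimension } O(n) \text{ with } \mu\ge n^2. \tag{2.1}$$

If every vertex has valency two, the components are cycles or infinite lines. Then for arbitrarily large $t$ there are indecomposable representations of total dimension $t$ at the sources and $t$ at the sinks.

## 3. Proof of Theorem A

Primes denote objects attached to $\sigma_J$, and $l_J=(l_j)_{j\in J}$. The complex below is modelled on the cellular resolutions attached to Bondal's stratification [Bo, FMS, HHL]. We use the cells of $\sigma$, but take coefficients in a module for $\sigma_J$.

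**Lemma 3.1.** *For every reflexive $R'$-module $H$ there is a complex $P_d\to\dots\to P_0$ of finite sums of conic $R$-modules such that $\operatorname{res}P_\bullet$ is a resolution of $H$.*

*Proof.* The hyperplanes $l_i=k$, for $i\in I$ and $k\in\mathbb Z$, cut $M_{\mathbb R}$ into bounded relatively open convex cells. For a cell $e$ and $\xi\in e$ put
$$a(e)=\lceil l_J(\xi)\rceil\in\mathbb Z^J,\qquad b(e)=\lfloor l(\xi)\rfloor+\mathbf 1\in\mathbb Z^I.$$
If $e'\subset\bar e$, then $a(e')\le a(e)$ and $b(e')\ge b(e)$. Orient the cells, giving all top-dimensional cells the same orientation.

For an integer $\rho>0$, the open convex set $U=\{\xi:|l_i(\xi)|<\rho\text{ for all }i\in I\}$ is a finite union of cells. For a finitely generated $\mathbb Z^J$-graded $S'$-module $G$ define
$$P_p(G)=\bigoplus_{e\subset U,\ \operatorname{codim}e=p}O(b(e))\otimes_KG_{a(e)}.$$
For a facet $e'$ of $e$, the component $e'\to e$ of the differential is the incidence number times the tensor product of
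$$O(b(e'))\hookrightarrow O(b(e))\qquad\text{and}\qquad x^{a(e)-a(e')}:G_{a(e')}\to G_{a(e)}.$$
Since $U$ is open, this is a complex.

For a top-dimensional cell we have $b(e)|_J=a(e)$. So the formula $\chi^m\otimes g\mapsto x^{l_J(m)-a(e)}g$ defines an augmentation
$$\operatorname{res}P_\bullet(G)\longrightarrow\bigoplus_{m\in M}G_{l_J(m)}. \tag{3.1}$$
It kills boundaries, because each wall has opposite incidence numbers with its two adjacent cells. Both sides of (3.1) are exact functors of $G$.

Let $G$ be free on one generator of degree $c$. The degree $m$ part of $\operatorname{res}P_\bullet(G)$ has as basis the cells of $U$ with $a(e)\ge c$ and $b(e)|_J\le l_J(m)$. These are the cells of the open convex set
$$U_{c,m}=\{\xi\in U: c_j-1<l_j(\xi)<l_j(m)\text{ for all }j\in J\},$$
and the complex computes $H_c^{d-\bullet}(U_{c,m};K)$.

If $l_J(m)\not\ge c$, this set is empty. Now let $\chi^{m_1},\dots,\chi^{m_r}$ generate $O'(c)$, and take $\rho$ so large that all $m_s$ lie in $U$. If $l_J(m)\ge c$, then $c\le l_J(m_s)\le l_J(m)$ for some $s$, so $m_s-\varepsilon\theta\in U_{c,m}$. The cohomology is then $K$ in degree $d$, generated by any top-dimensional cell. Thus (3.1) is a quasi-isomorphism for this $G$ whenever $\rho\gg0$.

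Finally take $G=\widetilde H$. Choose a finite graded free resolution of $G$, and a $\rho$ that works for all its terms. By exactness, (3.1) is a quasi-isomorphism for $G$, and its target is $H$. ∎

*Proof of Theorem A.* Let $E'$ be an MCM $R'$-module. Apply Lemma 3.1 to $H=D'E'$, and put $Q^\bullet=DP_\bullet$. This is a complex of MCM $R$-modules in degrees $0,\dots,d$.

We have $\operatorname{res}Q^\bullet=D'(\operatorname{res}P_\bullet)$. Both $H$ and the terms of $\operatorname{res}P_\bullet$ are MCM over $R'$, so
$$H^0(\operatorname{res}Q^\bullet)=E',\qquad H^p(\operatorname{res}Q^\bullet)=0\quad(p\ge1).$$

The complex $Q^\bullet$ itself may have higher cohomology, which we now remove. Choose a quasi-isomorphism to $Q^\bullet$ from a complex of finitely generated free modules in degrees $\le d$. Let $F^\bullet$ be the subcomplex of its terms in degrees $\ge1$. The map $\varphi:F^\bullet\to Q^\bullet$ is surjective on $H^1$ and bijective on $H^p$ for $p\ge2$. Its mapping cone $C^\bullet$, with $C^p=Q^p\oplus F^{p+1}$, therefore gives an exact sequence
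$$0\to E\to C^0\to C^1\to\dots\to C^d\to0.$$
All $C^p$ are MCM, so $E$ is MCM by the depth lemma.

Now $\operatorname{res}F^\bullet$ is a bounded complex of free $R'$-modules in degrees $\ge1$, and $\operatorname{res}Q^\bullet$ is exact in those degrees. Hence $\operatorname{res}\varphi$ is null-homotopic, and there is an isomorphism of complexes
$$\operatorname{res}C^\bullet\cong\operatorname{res}Q^\bullet\oplus\operatorname{res}F^\bullet[1].$$
Since $\operatorname{res}$ commutes with kernels,
$$\operatorname{res}E\cong E'\oplus\ker(\operatorname{res}F^1\to\operatorname{res}F^2).$$

If $E'$ is indecomposable, it is a summand of $\operatorname{res}E_1$ for some indecomposable summand $E_1$ of $E$. Then $\operatorname{rk}E_1\ge\operatorname{rk}E'$ and $\mu(E_1)\ge\mu(E')$. Moreover $\operatorname{res}$ commutes with shifts. With Lemma 2.4, this gives the three consequences. ∎

## 4. Simplicial cones

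**Proposition 4.1.** *Let $\sigma$ be simplicial and singular, with $d\ge3$. Then $\sigma$ is wild unless it is one of the five cones of Theorem C(c). These five are not wild. The last three are unbounded, and $\frac12(1,1,0)$ is not finite.*

Identify $M$ with $l(M)\subset\mathbb Z^d$. Put $A=\mathbb Z^d/M\neq0$ and $Y=\mathbb Z^d\setminus M$, and let $\beta_i\in A$ be the class of the basis vector $e_i$. Since the rays are primitive, any $d-1$ of the $\beta_i$ generate $A$. Let $\mathfrak n=(x_1,\dots,x_d)\subset S$. As $S$ is finite over $R$, a reflexive module $E$ is MCM exactly when $H^i_{\mathfrak n}(\widetilde E)$ has all its degrees in $Y$ for every $i<d$.

The next lemma is a form of the syzygy construction of Horrocks and Auslander–Reiten.

**Lemma 4.2.** *Let $Z$ be a bounded complex of graded $S$-modules. Suppose its cohomology has finite length $\lambda$, has all its degrees in $Y$, and sits in cohomological degrees $2,\dots,d-1$. Then there is an MCM module $E$ of rank at most $2^d\lambda$ with $\tau_{<d}R\Gamma_{\mathfrak n}\widetilde E\cong Z$. In particular $\mu(E)\ge\mu(Z)$.*

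*Proof.* Using Koszul complexes, represent $Z$ by a bounded free complex $F^\bullet$ of total rank at most $2^d\lambda$. The module $\widetilde E=\ker(F^1\to F^2)$ is reflexive, and there is a triangle
$$F^{\ge1}\to Z\to\widetilde E\to F^{\ge1}[1].$$
The local cohomology of $F^{\ge1}$ vanishes in degrees $\le d$. So $H^i(Z)\to H^i_{\mathfrak n}(\widetilde E)$ is bijective for $i<d$. ∎

For $Z=L[-2]$ one can take for $\widetilde E$ the second syzygy $\Omega^2L$ in a minimal resolution.

*Proof of Proposition 4.1.* In Steps 1–4 we produce MCM modules of rank $O(n)$ with $\mu$ growing quadratically in $n$. Wildness then follows from Lemma 2.4.

**Step 1: $d\ge4$.** Let $K_a$ be the simple module in degree $a$. The degree zero part of $\operatorname{Ext}^2_S(K_b,K_a)$ is $K$ if $a=b+e_i+e_j$ with $i<j$, and is zero otherwise.

Consider complexes whose only cohomology modules $H^2,H^3$ are semisimple of finite length, with degrees in $Y$. They are classified by elements of $\operatorname{Ext}^2_S(H^3,H^2)_0$ up to automorphisms of $H^2$ and $H^3$. Equivalently, they are classified by representations of the bipartite quiver on $Y\sqcup Y$ with arrows $b\to b+e_i+e_j$.

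Under $M$ this quiver has $2(|A|-1)$ orbits of vertices and
$$\tbinom d2(|A|-2)+\#\{i<j:\beta_i+\beta_j=0\}$$
orbits of arrows. It is dense if $|A|\ge3$. If $|A|=2$ and exactly $k\ge2$ weights are nonzero, there are $\binom k2+\binom{d-k}2$ orbits of arrows. This exceeds $2$ unless $(d,k)=(4,2)$. By (2.1) and Lemma 4.2, only $\frac12(1,1,0,0)$ remains.

**Step 2: $d=3$.** Let $\Gamma$ be the bipartite quiver on $Y\sqcup Y$ with arrows $b\to b+e_i$. A representation of a connected component of $\Gamma$ is an $S$-module concentrated in two consecutive total degrees.

Let $z$ be the number of zero weights. Then $\Gamma$ has $2(|A|-1)$ orbits of vertices and $3(|A|-2)+z$ orbits of arrows. So $\sigma$ is wild if $|A|+z\ge5$. It is also wild for $\frac13(1,1,1)$, where total degrees $1$ and $2$ give a periodic subquiver of valency three.

Any two weights generate $A$. Up to automorphisms of $A$ and permutations, the remaining cases are therefore $\frac14(1,1,*)$, $\frac13(1,\pm1,0)$ and the five listed cones. The last of the five has $A=(\mathbb Z/2)^2$, with the three nonzero elements as weights.

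**Step 3: $\frac14(1,1,*)$ and $\frac12(1,1,0,0)$.** Here $Y$ contains the strip of points $(i,j,0)$, respectively $(1,0,i,j)$, with $1\le i+j\le3$. Put vector spaces of dimensions $n,2n,n$ on its three diagonals, and let the other variables act by zero.

Per unit length of the strip there are $8n^2$ matrix entries and $n^2$ commutativity equations, and the base change group has dimension $6n^2$. On a fixed, sufficiently long piece of the strip, (μ3) gives modules of length $O(n)$ with $\mu\ge n^2$. Apply Lemma 4.2.

**Step 4: $\frac13(1,\pm1,0)$.** Let $\dim V=6n$. Take filtrations whose only proper nonzero steps are:

* $V_1(1)\subset V_1(2)$, of dimensions $2n$ and $4n$;
* $V_2(0)$, of dimension $3n$;
* a complete flag $V_3(\bullet)$.

No $m\in M$ has $l_1(m)\in\{1,2\}$ and $l_2(m)=0$. So at each $m$ at most two subspaces are proper and nonzero. All sign patterns occur for a simplicial cone, so Lemma 2.1 applies. By (μ3) we can achieve
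$$\mu\ge12n^2+9n^2+(18n^2-3n)-36n^2=3n^2-3n.$$

**Step 5: the five cones are not wild.** For $d=3$, the module $\widetilde E$ has projective dimension at most one, and $L=H^2_{\mathfrak n}(\widetilde E)$ has finite length. Dualizing a resolution of $\widetilde E$ gives a presentation of $\operatorname{Ext}^1_S(\widetilde E,S)$, which is a shift of the Matlis dual of $L$. Hence $L$ determines $\widetilde E$ up to free summands, and $\widetilde E\cong\Omega^2L\oplus(\text{free})$.

Since $\operatorname{Ext}^2_S(L,S)=0$, minimality shows that $\Omega^2L$ has no free summand. Thus the indecomposable MCM modules of rank greater than one correspond to the indecomposable finite length modules $L$ with degrees in $Y$.

Such an $L$ is a representation of the quiver on $Y$ with arrows $x_i:b\to b+e_i$, subject to commutativity. A path of length two is zero if the other path around its square passes through $M$.

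For $\frac12(1,1,1)$ there are no arrows, and for $\frac12(1,1,0)$ there are only the arrows $x_3$. In the other three cases every nonzero element of $A$ is a weight. So each vertex has at most two incoming and at most two outgoing arrows. The nonzero paths of length two are as follows.

* For $\frac13(1,1,2)$: none.
* For $(\mathbb Z/2)^2$: the paths $x_i^2$.
* For $\frac14(1,3,2)$: $x_1^2$ from class $1$; $x_2^2$ from class $3$; $x_3^2$ from classes $1$ and $3$; and $x_1x_2$, $x_2x_1$ from class $2$.

In each case an arrow has at most one nonzero continuation on each side. So on every finite set of vertices we get a special biserial algebra. Its indecomposable modules are string modules, band modules or projective-injective modules [WW]. Each is defined over $K(\lambda)$ for a single scalar $\lambda$. Therefore $\mu\le1$ on indecomposable MCM modules.

**Step 6: lower bounds.** In the last three cases $\Gamma$ has a component in which every vertex has valency two. For $\frac13(1,1,2)$, take sources of class $1$; in the other two cases take any component. For arbitrarily large $t$ we get an indecomposable $L$ of dimension $t$ in each of two consecutive total degrees. It has $t$ minimal generators and at least $3t-t$ minimal relations, so $\operatorname{rk}\Omega^2L\ge t$.

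For $\frac12(1,1,0)$, the modules $S/(x_1,x_2,x_3^k)$, generated in degree $e_1$, give infinitely many indecomposable MCM modules of rank two up to shift. ∎

## 5. Some non-simplicial cones

If $R$ is wild, so is $R[t]$, because $E$ is recovered from $E[t]$ by reducing modulo $t$.

**Proposition 5.1.** *The cone over $(\mathbb P^1\times\mathbb P^1,\mathcal O(2,1))$ is unbounded. The cones over the Segre varieties $(\mathbb P^1)^3$ and $\mathbb P^{p-1}\times\mathbb P^{q-1}$, with $p\ge2$ and $q\ge3$, are wild.*

*Proof.* Let $(X,H)$ be one of these polarized varieties. An equivariant bundle $\mathcal E$ gives an MCM module $\bigoplus_tH^0(\mathcal E(tH))$ if $H^i(\mathcal E(tH))=0$ for all $t$ and all $0<i<\dim X$.

We first use extensions of line bundles, a standard method in the non-equivariant setting (compare [FP]). Put $h=\dim\operatorname{Ext}^1(\mathcal B,\mathcal A)$ for the following pairs.

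| $X$ | $H$ | $\mathcal A$ | $\mathcal B$ | $h$ |
|---|---|---|---|---|
| $\mathbb P^1\times\mathbb P^1$ | $(2,1)$ | $\mathcal O(-1,0)$ | $\mathcal O(1,-1)$ | $2$ |
| $\mathbb P^1\times\mathbb P^{q-1}$ | $(1,1)$ | $\mathcal O(-1,0)$ | $\mathcal O(1,-1)$ | $q$ |
| $(\mathbb P^1)^3$ | $(1,1,1)$ | $\mathcal O(0,2,1)$ | $\mathcal O(2,1,0)$ | $4$ |

By the Künneth formula, $\mathcal A$ and $\mathcal B$ satisfy the required vanishing, and $\operatorname{Hom}(\mathcal A,\mathcal B)=0$. For torus representations $W,W'$, the equivariant extensions
$$0\to\mathcal A\otimes W'\to\mathcal E\to\mathcal B\otimes W\to0$$
correspond to equivariant maps $W\to\operatorname{Ext}^1(\mathcal B,\mathcal A)\otimes W'$. Decomposed into weight spaces, these are the representations of a periodic bipartite quiver of valency $h$.

Since $W'=\operatorname{Hom}(\mathcal A,\mathcal E)$, the extension and the representation are recovered functorially from $\mathcal E$. An endomorphism of $\mathcal E$ inducing zero on the representation has square zero. So indecomposable representations give indecomposable bundles. Thus $h=2$ gives unboundedness, and $h\ge3$ gives wildness by (2.1).

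It remains to treat $p,q\ge3$. Let $L$ be a $\mathbb Z^p$-graded finite length module over $K[x_1,\dots,x_p]$ in total degrees $-2$ and $-1$. These modules are the representations of a periodic bipartite quiver of valency $p$.

The module $G=\Omega^2L$ lies in a free module $F_1$ generated in total degrees $-1$ and $0$. Its only local cohomology below degree $p$ is $H^2_{\mathfrak n}(G)=L$, and $H^p_{\mathfrak n}(G)\subset H^p_{\mathfrak n}(F_1)$. Let $\mathcal G$ be the associated bundle on $\mathbb P^{p-1}$. Then $\mathcal G(t)$ has only $H^0$ for $t\ge0$, and only $H^{p-1}$ for $t\le-3$.

On $\mathbb P^{q-1}$, the bundle $\mathcal O(t)$ is acyclic for $-q<t<0$. Hence $\mathcal E=\mathcal G\boxtimes\mathcal O$ satisfies the required vanishing. It determines $L$ and has rank at most $p\dim L$. Apply (2.1) and Lemma 2.4. ∎

**Proposition 5.2.** *Ring 6 is not finite. The product of the conifold with $\mathbb A^k$ is wild for $k\ge2$. The ring $K[u,v,x,y,z]/(uv-xyz)$ is unbounded and not wild.*

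*Proof.* Let $S_0$ be a polynomial ring with its $\mathbb Z^r$-grading, and let $f=xy$ or $f=xyz$. Consider the toric rings
$$R_0=S_0[w]/(w^2-f),\qquad R_1=S_0[u,v]/(uv-f).$$
The lattice of $R_0$ contains $\mathbb Z^r$ with index two. An MCM $R_0$-module splits along the two cosets into two free $S_0$-modules, and $w$ maps each into the other. So MCM $R_0$-modules of rank $s$ are equivalent to $\mathbb Z^r$-graded matrix factorizations $X=(\varphi,\psi)$ of $f$ of size $s$.

Knörrer's construction [Kn] gives the graded MCM $R_1$-module
$$X^\#=\operatorname{coker}\begin{pmatrix}u&\varphi\\ \psi&v\end{pmatrix}.$$
Up to shifts, $X^\#/(u,v)X^\#=\operatorname{coker}\varphi\oplus\operatorname{coker}\psi$.

Let $X$ be indecomposable of size $s\ge2$. Then $\operatorname{coker}\varphi$ is indecomposable, needs $s$ generators and determines $X$ [Ei]. It is a summand of $E/(u,v)E$ for some indecomposable summand $E$ of $X^\#$. Hence $\mu(E)\ge\mu(X)$. Also $\operatorname{rk}E\ge s/2$, since $R_1$ has multiplicity two.

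So non-finiteness, unboundedness and wildness pass from $R_0$ to $R_1$. Applying Proposition 4.1 to $\frac12(1,1,0)$, $\frac12(1,1,0,0)$ and $w^2=xyz$ proves everything except the final non-wildness claim.

For that claim let $f=xyz$, and let $E$ be an indecomposable non-free MCM $R_1$-module. Setting $u=v=0$ in its matrix factorization and adjusting a sign gives a graded factorization $X$ of $f$. By Knörrer periodicity [Kn], $E^\wedge\cong X_0^\#$ for some factorization $X_0$ of $f$ over $S_0^\wedge$. Then $X_0$ is a summand of $X^\wedge$, so $E^\wedge$ is a summand of $(X^\#)^\wedge$.

By Lemma 2.3, a shift of $E$ is a summand of $X_1^\#$ for an indecomposable $\mathbb Z^3$-graded factorization $X_1$. Step 5 of §4 gives $\mu(E)\le\mu(X_1)\le1$. ∎

## 6. Proofs of Theorems B and C

### Proof of Theorem C

Part (c) is contained in Proposition 4.1, and (d) follows by Theorem A.

For (a) and (b), let $\sigma$ be singular and not wild, with $d\ge4$. By Theorem A and Proposition 4.1, any $d$ independent rays form a basis of $N$. In particular $\sigma$ is not simplicial. By Cramer's rule, every minimal linear relation among rays has the form
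$$l_{i_1}+\dots+l_{i_p}=l_{j_1}+\dots+l_{j_q}.$$
Here $p,q\ge2$, because $\sigma$ is strictly convex and its rays are extremal.

Extend these rays to a spanning set $J$ of $d+1$ rays. Then $\sigma_J$ defines the product of $\mathbb A^{d+1-p-q}$ with the cone over $\mathbb P^{p-1}\times\mathbb P^{q-1}$. Theorem A and Propositions 5.1 and 5.2 force $p=q=2$ and $d=4$. This proves (a).

Choose a basis $e_1,\dots,e_4$ of $N$ consisting of rays. Every further ray has the form $e_a+e_b-e_c$ with $a,b,c$ distinct. Two further rays cannot have the same support, since their sum would be twice a basis ray. All minors of the coordinate matrix are $0$ or $\pm1$. So two further rays agree up to a common sign on the two indices shared by their supports.

If there were three further rays, then up to sign and permutation of coordinates they would be
$$(1,\alpha,\beta,0),\qquad(1,\alpha,0,\gamma),\qquad(1,0,\beta,\gamma),\qquad \alpha,\beta,\gamma=\pm1.$$
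The last three coordinates have determinant $-2\alpha\beta\gamma$, which is impossible.

One further ray gives ring 6. For two further rays $g,g'$ there are two cases, according as the two shared coordinates have equal or opposite signs:
$$e_1+e_2=g+e_3=g'+e_4,\qquad\text{or}\qquad e_1-e_3=g-e_2=\pm(g'-e_4).$$
The first is the cone over $(\mathbb P^1)^3$, which is wild by Proposition 5.1. In the second, the rays are $b_i$ and $b_i+h$ for a basis $b_1,b_2,b_3,h$ of $N$, and the ring is $K[u,v,x,y,z]/(uv-xyz)$. It is not wild by Proposition 5.2. Ring 6 is bounded, as recalled below, so it is not wild either. This proves (b).

Finally, in (d) all determinants of triples of rays have absolute value at most $4$. There are finitely many choices for the first three rays up to $GL_3(\mathbb Z)$. Cramer's rule then leaves finitely many candidates for the other rays. ∎

### Proof of Theorem B

The completions of rings 1–3 have finite CM type [Kn, AR]. The completions of 4 and 6 are $A_\infty$ hypersurface singularities, and that of 5 is a $D_\infty$ singularity. Their indecomposable MCM modules have bounded rank [BGS, Kn, LW1].

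By Lemma 2.3, finite or bounded type passes from $R^\wedge$ to $\sigma$. It remains to show that a bounded singular cone is one of 1–6, and that 4–6 are not finite.

Let $\sigma$ be bounded. If $d\ge4$, then Theorem C and Proposition 5.2 leave only ring 6.

Let $d=3$. Any three rays are independent. By Theorem A and Proposition 4.1, their determinant has absolute value $1$ or $2$.

*Three rays.* We get ring 3 or ring 4.

*Four rays.* In cyclic order they satisfy
$$a_1l_1+a_3l_3=a_2l_2+a_4l_4,$$
where $a_i\in\{1,2\}$ is the absolute determinant of the other three rays.

If all $a_i$ equal $2$, the rays do not generate $N$, contrary to Proposition 2.2(b). Otherwise three of the rays form a basis, and the relation determines the cone. If exactly one $a_i$ equals $1$, then $l_i$ is not primitive. Up to symmetry, the remaining values of $(a_1,a_3;a_2,a_4)$ are
$$(1,1;1,1),\qquad(1,1;1,2),\qquad(1,2;1,2),\qquad(1,1;2,2).$$
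The first three give rings 1, 2 and 5. The last is the cone over $(\mathbb P^1\times\mathbb P^1,\mathcal O(2,1))$, which is unbounded by Proposition 5.1.

*At least five rays.* Take five rays in cyclic order, and let $p_{ij}\in\{1,2\}$ be the absolute determinant of the three other than $l_i,l_j$. The Plücker relations are
$$p_{13}p_{24}=p_{12}p_{34}+p_{14}p_{23}$$
and its cyclic shifts.

Suppose $p_{13}=1$. This relation forces $p_{14}=1$. Then $p_{14}p_{35}=p_{13}p_{45}+p_{15}p_{34}$ gives $p_{35}=2$. Hence
$$p_{25}=p_{13}p_{25}=p_{12}p_{35}+p_{15}p_{23}\ge3,$$
a contradiction.

By symmetry, all five numbers $p_{i,i+2}$ equal $2$. The first relation becomes $4=p_{12}p_{34}+2p_{23}$, so $p_{23}=1$. By symmetry all $p_{i,i+1}$ equal $1$, and the relation reads $4=3$. So this case does not occur.

Finally, rings 4 and 6 are not finite by Propositions 4.1 and 5.2. For ring 5, omitting a ray with $a_i=2$ leaves $\frac12(1,1,0)$. So ring 5 is not finite by Theorem A. ∎
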